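\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qp}{\mathbb{Q}_{\geqslant 0}}
\newcommand{\Rp}{\mathbb{R}_{\geqslant 0}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SM}{\mathcal{S}_M}
\newcommand{\ADD}{\mathsf{ADD}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{0}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}

\title{Inseparability of Polynomial Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

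\begin{document}
\maketitle

\begin{abstract}
We prove that rewrite systems with a polynomial interpretation are recursively
inseparable from rewrite systems with a cycle. This holds already for linear
orthogonal constructor systems and additive interpretations with natural
coefficients. Consequently, every sound termination criterion that subsumes
polynomial interpretations is undecidable. In particular, one cannot decide
whether a system has an exponential interpretation, a question from Problem~28
of the RTA list, or a tuple interpretation. A variant of the construction shows
that the synthesis problem for max-polynomial quasi-interpretations over the
reals is $\Sigma^0_1$-complete when no degree bound is given.
\end{abstract}

\section{Introduction}

Polynomial interpretations~\cite{L79} are among the oldest methods for proving
termination of term rewrite systems (TRSs). They are also a basic tool of
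complexity analysis: if constructors are interpreted additively, they certify
polynomial running time~\cite{BCMT01}. Many later methods enlarge the class of
functions or weaken the requirements. Examples are interpretations over the
reals~\cite{D79,L05}, exponential and elementary interpretations~\cite{L92},
tuple interpretations~\cite{KV21,Y22}, and, for bounds on the size of results,
quasi-interpretations~\cite{BMM11} and sup-interpretations~\cite{MP09}.

Whether a TRS has a polynomial interpretation is undecidable over the natural,
rational, and real numbers~\cite{MM22,MMT24}. This does not settle the matter
for the larger classes, because enlarging a class can make it decidable. For
instance, the existence of a \emph{linear} interpretation over $\N$ is
undecidable~\cite{MMT24}, but every such interpretation is also one over the
reals, where existence is decidable by Tarski's theorem. The use of the reals
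for this purpose goes back to Dershowitz~\cite{D79}. We therefore ask: Is there
any decidable and sound termination criterion that accepts all polynomially
terminating systems?

Two known problems are instances of this question or of its analogue for
resource bounds. Problem~28 of the RTA list, posed by Lescanne in 1991, asks in
its summary for ``effective methods to decide whether a system decreases with
respect to some exponential interpretation''~\cite{RTA28}. The \emph{synthesis
problem} asks whether a program has an additive quasi-interpretation built from
$+$, $\times$, and $\max$. Over the reals it is decidable once the degree and
the use of $\max$ are bounded~\cite{BMM11,P13}. To our knowledge, the
unrestricted problem over the reals has remained open.

\paragraph{Contribution.}
We answer the general question negatively. From a counter machine we compute a
TRS that has an additive polynomial interpretation if the machine accepts, and
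a cycle if it rejects (Theorem~\ref{thm:main}). Every property between
polynomial termination and termination is therefore undecidable, whatever
technique defines it. This includes the decision problem in Lescanne's question
(Corollary~\ref{cor:methods}). We then show that, even among systems that
terminate by a lexicographic path order, those with an additive polynomial
interpretation are inseparable from those with exponentially large results
(Theorem~\ref{thm:resource}). This settles the synthesis problem
(Corollary~\ref{cor:qi}).

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes terminology and states the classical results we
use. Section~\ref{sec:analysis} explains the obstacles informally. The TRS is
defined in Section~\ref{sec:transformation}, and its interpretation is
constructed in Section~\ref{sec:interpretations}. Section~\ref{sec:resource}
treats resource bounds. Related work and remaining questions are discussed in
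Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

We use the standard terminology of term rewriting~\cite{BN98}. All TRSs are
finite. Roots of left-hand sides are \emph{defined symbols}, and the remaining
symbols are \emph{constructors}. In a \emph{constructor TRS} the arguments of
left-hand sides contain no defined symbols. A \emph{value} is a ground term
built from constructors, and a \emph{basic term} is a defined symbol applied to
values. A \emph{cycle} is a reduction $t \to^+ t$. The \emph{runtime
complexity} maps $n$ to the greatest length of a reduction from a basic term of
size at most $n$. The \emph{output size} maps $n$ to the greatest size of a
value reachable from such a term.

\paragraph{Interpretations.}
For polynomials $P$ and $Q$ we write $P \succeq Q$ if $P-Q$ has no negative
coefficient. A polynomial is \emph{absolutely positive}~\cite{HJ98} if it has
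no negative coefficient and its constant term is positive. Our results are
stronger the fewer interpretations we admit, so we choose a narrow class.

\begin{defi}
\label{def:add}
An assignment of functions to symbols is \emph{additive} if $[c] = 0$ for
every constructor constant and
\[
[c](x_1,\dots,x_m) = x_1 + \dots + x_m + \alpha_c
\quad\text{with } \alpha_c \geqslant 1
\]
for every other constructor. An \emph{additive certificate} for a constructor
TRS is an additive assignment of polynomials with natural coefficients such
that
\begin{enumerate}
\item $[f](x_1,\dots,x_m) \succeq x_1 + \dots + x_m + 1$ for every defined
symbol $f$, and
\item $[\ell] - [r]$ is absolutely positive for every rule $\ell \to r$.
\end{enumerate}
The class of orthogonal constructor TRSs with an additive certificate is
denoted by $\ADD$.
\end{defi}

An additive certificate is checked by comparing coefficients. It is a strictly
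monotone polynomial interpretation over $\N$. It is also one over $\Qp$ and
$\Rp$, both in the sense of Dershowitz~\cite{D79} and in the sense of
Lucas~\cite{L05}, with margin $\delta = 1$. Systems in $\ADD$ thus terminate,
and their runtime complexity and output size are polynomially bounded.

\paragraph{Counter machines.}
A \emph{machine} $M$ has two counters and finitely many states, among them
three distinct states $q_0$, $\acc$, and $\rej$. The states $\acc$ and $\rej$
have no outgoing transitions. Every other state $q$ has, for some
$i \in \{1,2\}$,
\begin{itemize}
\item either exactly one transition $(q,\m{inc}_i,q')$,
\item or exactly two transitions $(q,\m{zero}_i,q')$ and $(q,\m{dec}_i,q'')$.
\end{itemize}
The operation $\m{inc}_i$ increments counter $i$. The operation $\m{zero}_i$
is possible only if counter $i$ is zero, and changes no counter. The operation
$\m{dec}_i$ is possible only if counter $i$ is positive, and decrements it. The
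\emph{run} of $M$ starts in the configuration $(q_0,\vz)$, where $\vz = (0,0)$.
The machine \emph{accepts} if its run reaches the state $\acc$, and
\emph{rejects} if its run reaches the configuration $(\rej,\vz)$.

The following fact is classical.

\begin{lem}
\label{lem:insep}
Let $X$ be a set of machines that contains every accepting machine and no
rejecting machine. Then $X$ is undecidable. If $X$ is recursively enumerable
then it is $\Sigma^0_1$-complete.
\end{lem}

\begin{proof}
Let $K_j$ be the set of those $e$ for which the $e$-th partial recursive
function returns $j$ on input $e$. The sets $K_0$ and $K_1$ are recursively
enumerable and effectively inseparable~\cite{R67}. By Minsky's
simulation~\cite{M67} we can compute a machine $M_e$ that accepts if
$e \in K_0$ and rejects if $e \in K_1$. It loads its input, performs the
computation, and clears its counters before it stops. The set
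$Y = \{ e \mid M_e \in X \}$ separates $K_0$ from $K_1$, so it is undecidable.
If $Y$ is recursively enumerable, then $Y$ and $K_1$ are again effectively
inseparable. Hence $Y$ is creative, and therefore
$\Sigma^0_1$-complete~\cite{R67}.
\end{proof}

We also use the decidability of the first-order theory of the ordered field of
real numbers~\cite{T51} and the following result.

\begin{thm}[P\'olya~\cite{P28}]
\label{thm:polya}
Let $G$ be a homogeneous real polynomial in $x_1,\dots,x_m$ that is positive on
$\Rp^m \setminus \{0\}$. Then $(x_1 + \dots + x_m)^E \cdot G \succeq 0$ for all
sufficiently large $E$.
\end{thm}

\begin{notation}
Inside terms, $t + k$ stands for $\m{s}^k(t)$ and a number $k$ for
$\m{s}^k(0)$. This extends to vectors componentwise. Bold letters such as
$\vb = (b_1,b_2)$ denote vectors, and $\|\cdot\|$ is the Euclidean norm.
\end{notation}

\section{Analysis}
\label{sec:analysis}

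This section motivates the construction and is not used in the proofs. We want
a TRS that simulates a machine and starts again after a rejection. If the
machine accepts, the TRS must have a polynomial interpretation. There are three
obstacles.

The first is monotonicity. An interpretation grows with its arguments, whereas
the behavior of a machine does not depend monotonically on its counters. The
conflict disappears if all rules preserve the sum of the arguments.

\begin{exa}
\label{ex:mass}
The rules
\begin{align*}
\m{f}(x+1,y) &\to \m{f}(x,y+1) &
\m{f}(0,y+1) &\to \m{g}(0,y+1) &
\m{g}(x,y+1) &\to \m{g}(x+1,y)
\end{align*}
decrease the \emph{ranks} $\rho_{\m{f}}(x,y) = x$ and
$\rho_{\m{g}}(x,y) = -x-1$. The second rank is neither positive nor monotone.
However, we may add the same function of $x+y$ to both ranks without affecting
any difference. Adding $2(x+y)+2$ gives the additive certificate
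$[\m{f}](x,y) = 3x+2y+2$ and $[\m{g}](x,y) = x+2y+1$.
\end{exa}

The second obstacle is that an interpretation must account for all terms,
including configurations that are not on the run. From these the machine may
well reject. The restart rule must therefore decrease the rank, although it
undoes all progress. We achieve this by lowering the rank near the finitely
many configurations of the accepting run. A reduction that restarts enters this
low region and never leaves it.

The third obstacle is scale. Let $n$ be the sum of the arguments. A restart
undoes progress of order $n$, so we use ranks that are homogeneous of degree
one. Such functions distinguish configurations by the proportions between the
arguments. If counters were stored directly, all configurations of the run
would have the same proportions in the limit $n \to \infty$. We therefore store
a counter value $c$ as $a \cdot c$, where the \emph{unit} $a$ starts at $n$ and
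is divided by $5$ in every machine step. The $k$-th configuration then has
proportions that do not depend on $n$, and a polynomial can have a narrow peak
there. The division also releases enough rank to pay for the tails of these
peaks.

\section{Machine Transformation}
\label{sec:transformation}

\subsection{The TRS $\RR_M$}

All defined symbols have seven arguments, grouped as
\[
\vx = (a,\vb;\ a',\vb';\ z).
\]
The first group holds the unit and the scaled counters. The second group
collects their next values. The argument $z$ receives whatever is lost in the
division. We call the sum $n$ of the seven arguments the \emph{mass}.

To a transition $\tau$ we associate the following data, according to its
operation. Here $\mathbf{e}_1 = (1,0)$ and $\mathbf{e}_2 = (0,1)$.
\[
\begin{array}{c|ccccc}
& \delta_\tau^+ & \delta_\tau^- & \kappa_\tau & \beta_\tau & \beta'_\tau \\
\hline
\m{inc}_i & \mathbf{e}_i & \vz & 3 & \vb & \vb' \\
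\m{zero}_i & \vz & \vz & 4 & \vb\{b_i \mapsto 0\} & \vb'\{b_i' \mapsto 0\} \\
\m{dec}_i & \vz & \mathbf{e}_i & 9 & \vb + \mathbf{e}_i & \vb'
\end{array}
\]
The effect of $\tau$ on the counters is
$\delta_\tau = \delta_\tau^+ - \delta_\tau^-$. The entries $\beta_\tau$ and
$\beta'_\tau$ are pairs of patterns.

\begin{defi}
\label{def:RM}
The TRS $\RR_M$ has the constructors $0$ and $\m{s}$, a symbol $\m{g}_q$ for
every state $q$, and a symbol $\m{f}_\tau$ for every transition $\tau$. For
every transition $\tau$ from $q$ to $q'$ it contains the rules
\begin{align}
\m{g}_q(a+1,\beta_\tau;\ 0,\vz;\ z)
&\to \m{f}_\tau(a+1,\beta_\tau;\ 0,\vz;\ z)
\tag{$1_\tau$}\label{r1} \\
\m{f}_\tau(a+5,\vb+5\delta_\tau^-;\ a',\vb';\ z)
&\to \m{f}_\tau(a,\vb;\ a'+1,\vb'+\delta_\tau^+;\ z+\kappa_\tau)
\tag{$2_\tau$}\label{r2} \\
\m{f}_\tau(0,b_1+5,b_2;\ a',\vb';\ z)
&\to \m{f}_\tau(0,b_1,b_2;\ a',\vb'+\mathbf{e}_1;\ z+4)
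\tag{$3_\tau$}\label{r3} \\
\m{f}_\tau(0,0,b_2+5;\ a',\vb';\ z)
&\to \m{f}_\tau(0,0,b_2;\ a',\vb'+\mathbf{e}_2;\ z+4)
\tag{$4_\tau$}\label{r4} \\
\m{f}_\tau(0,\vz;\ a'+1,\beta'_\tau;\ z)
&\to \m{g}_{q'}(a'+1,\beta'_\tau;\ 0,\vz;\ z)
\tag{$5_\tau$}\label{r5}
\end{align}
In addition it contains the rules
\begin{align}
\m{g}_\rej(a+1,\vz;\ 0,\vz;\ z) &\to \m{g}_\rej(a,\vz;\ 0,\vz;\ z+1)
\tag{$6$}\label{r6} \\
\m{g}_q(0,\vz;\ 0,\vz;\ z+1) &\to \m{g}_{q_0}(z+1,\vz;\ 0,\vz;\ 0)
\qquad\text{for } q \in \{\acc,\rej\}
\tag{$7_q$}\label{r7}
\end{align}
\end{defi}

Rule \eqref{r1} selects a transition. Rules \eqref{r2}--\eqref{r4} divide by
$5$ and update the counters, and rule \eqref{r5} completes the machine step.
After a rejection, rule \eqref{r6} empties the unit and rule \eqref{r7}
restarts. The case $q = \acc$ of the last rule serves only to make
$\m{g}_\acc$ a defined symbol.

\begin{lem}
\label{lem:shape}
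$\RR_M$ is a linear orthogonal constructor TRS. If $\m{s}$ is read as the
successor function, both sides of each rule have the same mass. This mass is
the sum of the variables of the rule plus a positive integer.
\end{lem}

\begin{proof}
No side of a rule repeats a variable, and defined symbols occur only at the
root. Two rules \eqref{r1} for the same state clash at $b_i$, where one has $0$
and the other $\m{s}$. Any two of the rules \eqref{r2}--\eqref{r5} clash in one
of the first three arguments, and the two rules for $\m{g}_\rej$ clash in the
first. The claims on the mass follow by inspection. For \eqref{r2} they amount
to $5 = 1+1+3$, $5 = 1+4$, and $5+5 = 1+9$.
\end{proof}

\begin{exa}
\label{ex:machine}
Let $M$ have the transitions $(q_0,\m{inc}_1,p)$, $(p,\m{zero}_1,\rej)$, and
$(p,\m{dec}_1,\acc)$. This machine accepts, and
\[
\m{g}_{q_0}(25,0,0;\,0,\vz;\,0) \to^*
\m{g}_p(5,5,0;\,0,\vz;\,15) \to^*
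\m{g}_\acc(1,0,0;\,0,\vz;\,24)
\]
ends in a normal form. Nevertheless a restart is possible from a configuration
that is not on the run:
\[
\m{g}_p(5,0,0;\,0,\vz;\,20) \to^*
\m{g}_\rej(0,0,0;\,0,\vz;\,25) \to
\m{g}_{q_0}(25,0,0;\,0,\vz;\,0).
\]
\end{exa}

\subsection{Runs versus Reductions}

\begin{lem}
\label{lem:step}
Suppose $\tau$ leads from the configuration $(q,\vc)$ to $(q',\vc')$. For all
natural numbers $m \geqslant 1$ and $z$ there is a number $z'$ such that
\[
\m{g}_q(5m,5m\vc;\ 0,\vz;\ z) \to^+ \m{g}_{q'}(m,m\vc';\ 0,\vz;\ z')
\]
using only the rules \eqref{r1}--\eqref{r5}.
\end{lem}

\begin{proof}
Since $\tau$ is possible in $(q,\vc)$, the pair $5m\vc$ matches $\beta_\tau$
and $\vc - \delta_\tau^-$ has no negative entry. We apply \eqref{r1} once and
\eqref{r2} $m$ times, which gives
\[
\m{f}_\tau(0,5m(\vc-\delta_\tau^-);\ m,m\delta_\tau^+;\ z+m\kappa_\tau).
\]
Rules \eqref{r3} and \eqref{r4} now empty the first group, and the second group
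becomes $(m,m(\vc+\delta_\tau)) = (m,m\vc')$. If the operation of $\tau$ is
$\m{zero}_i$ then $c_i' = 0$. Hence $m\vc'$ matches $\beta'_\tau$ in all cases,
and \eqref{r5} applies.
\end{proof}

\begin{lem}
\label{lem:cycle}
If $M$ rejects then $\RR_M$ has a cycle on a basic term with root
$\m{g}_{q_0}$ that uses a rule \eqref{r7} exactly once.
\end{lem}

\begin{proof}
Suppose the run reaches $(\rej,\vz)$ after $T$ steps. By Lemmas~\ref{lem:step}
and~\ref{lem:shape},
\[
\m{g}_{q_0}(5^T,\vz;\ 0,\vz;\ 0) \to^+ \m{g}_\rej(1,\vz;\ 0,\vz;\ 5^T-1).
\]
Rules \eqref{r6} and \eqref{r7} lead back to the first term.
\end{proof}

\section{Interpretations for Accepting Machines}
\label{sec:interpretations}

Until the end of Section~\ref{subsec:poly} we assume that $M$ accepts. Let
\[
(q_0,\vc_0) \xrightarrow{\tau_0} (q_1,\vc_1) \xrightarrow{\tau_1} \cdots
\xrightarrow{\tau_{T-1}} (q_T,\vc_T)
\]
be its run. So $\vc_0 = \vz$, $q_T = \acc$, $T \geqslant 1$, and no $q_k$ is
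$\rej$. The entries of $\vc_k$ sum to at most $k$. We put
\[
L = T \cdot 5^T \qquad\text{and}\qquad N = 4L^4.
\]

\subsection{Ranks}

\begin{defi}
For $0 \leqslant k \leqslant T$, real $a$ and $\vb$, and $n > 0$ let
\[
u_k = 5^k a, \qquad
\vv_k = 5^k(\vb - a\vc_k), \qquad
\varphi_k(a,\vb,n) = \frac{u_k^2}{n}
\Bigl(1 - \frac{\|\vv_k\|^2}{L^2n^2}\Bigr)^{N}.
\]
For a state $q$, let $B_q$ be the sum of all $\varphi_k$ with $q_k = q$.
\end{defi}

The vector $\vv_k$ measures the deviation from the $k$-th configuration, and
$\varphi_k$ peaks where it vanishes. Each $\varphi_k$ is homogeneous of degree
one, and it is non-negative because $N$ is even. Moreover $B_\rej = 0$.

While a transition is carried out, the first group of arguments is taken
apart. The following linear map reconstructs it:
\[
o_\tau(a,\vb;\ a',\vb';\ z) = (a + 5a',\ \vb + 5\vb' - 5a'\delta_\tau).
\]

\begin{defi}
\label{def:rank}
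Let $\vx = (a,\vb;\,a',\vb';\,z) \in \Rp^7$ have mass $n > 0$. For a state $q$
and a transition $\tau$ leaving $q$, the \emph{ranks} are
\begin{align*}
\rho_{\m{g}_q}(\vx) &= 2a + b_1 + b_2 - 3B_q(a,\vb,n), \\
\rho_{\m{f}_\tau}(\vx) &= a + b_1 + b_2 + 3a' + b_1' + b_2'
 - 3B_q(o_\tau(\vx),n).
\end{align*}
The \emph{drop} of a rule is the rank of its left-hand side minus the rank of
its right-hand side, as a function of non-negative real values of the
variables.
\end{defi}

By Lemma~\ref{lem:shape}, the two ranks in a drop are taken at the same
positive mass.

\begin{lem}
\label{lem:easy}
The drop of \eqref{r1} is $a+1$. The drops of \eqref{r2}, \eqref{r3},
\eqref{r4}, and \eqref{r6} are positive integers. The drop of \eqref{r7} is
$\gamma(z+1)$ for a constant $\gamma \geqslant 1$.
\end{lem}

\begin{proof}
In \eqref{r1} the second group is zero, so $o_\tau$ returns the first group.
The terms with $B_q$ cancel, and $2(a+1) - (a+1)$ remains.

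On both sides of \eqref{r2} the map $o_\tau$ takes the value
\[
(a + 5a' + 5,\ \vb + 5\vb' - 5a'\delta_\tau + 5\delta_\tau^-),
\]
because $\delta_\tau^+ - \delta_\tau = \delta_\tau^-$. So the terms with $B_q$
cancel. The drop is $5-3-1 = 1$ for $\m{inc}_i$, $5-3 = 2$ for $\m{zero}_i$,
and $10-3 = 7$ for $\m{dec}_i$. Rules \eqref{r3} and \eqref{r4} also leave
$o_\tau$ unchanged, and their drop is $4$. The drop of \eqref{r6} is $2$, since
$B_\rej = 0$.

The left-hand side of \eqref{r7} has rank $0$, as every $\varphi_k$ vanishes at
$a = 0$. By homogeneity the right-hand side has rank $-\gamma(z+1)$ with
$\gamma = 3B_{q_0}(1,\vz,1) - 2$. Since
$B_{q_0}(1,\vz,1) \geqslant \varphi_0(1,\vz,1) = 1$, we have
$\gamma \geqslant 1$.
\end{proof}

Rule \eqref{r5} remains. Here the peaks of $q$ are exchanged for those of $q'$.
We write $A$ in place of $a'+1$ and allow any positive real value for it.

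\begin{lem}
\label{lem:exit}
Let $\tau$ be a transition from $q$ to $q'$. Let $A > 0$, $z \geqslant 0$, and
$\vb' \in \Rp^2$, where $b_i' = 0$ if the operation of $\tau$ is $\m{zero}_i$.
Then
\[
\rho_{\m{f}_\tau}(0,\vz;\ A,\vb';\ z) - \rho_{\m{g}_{q'}}(A,\vb';\ 0,\vz;\ z)
\geqslant A/4.
\]
\end{lem}

\begin{proof}
Let $n = A + b_1' + b_2' + z$ and
\[
o = o_\tau(0,\vz;\ A,\vb';\ z) = (5A,\ 5(\vb' - A\delta_\tau)).
\]
The difference of the ranks is $A - 3\bigl(B_q(o,n) - B_{q'}(A,\vb',n)\bigr)$.
So it suffices to prove
\begin{equation}
B_q(o,n) \leqslant B_{q'}(A,\vb',n) + A/4. \tag{$*$}\label{goal}
\end{equation}
Consider an index $k$ with $q_k = q$. Since $q$ has an outgoing transition,
$k < T$. At the point $o$ we have
\[
u_k = 5^{k+1}A, \qquad
\vv_k = 5^{k+1}\bigl(\vb' - A(\vc_k + \delta_\tau)\bigr).
\]
There are two cases.
\begin{itemize}
\item
Suppose $\tau_k = \tau$. Then $\vc_k + \delta_\tau = \vc_{k+1}$ and
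$q_{k+1} = q'$. Hence $\varphi_k(o,n) = \varphi_{k+1}(A,\vb',n)$, which is a
summand of $B_{q'}(A,\vb',n)$. Different indices give different summands, and
all summands are non-negative. Together these indices contribute at most
$B_{q'}(A,\vb',n)$.

\item
Suppose $\tau_k \neq \tau$. Then $\tau$ and $\tau_k$ are the two branches of a
test on some counter $i$. If $\tau$ performs $\m{zero}_i$, then $b_i' = 0$,
$\delta_\tau = \vz$, and the $i$-th entry of $\vc_k$ is at least $1$. So the
$i$-th entry of $\vv_k$ is at most $-u_k$. If $\tau$ performs $\m{dec}_i$, then
the $i$-th entry of $\vc_k$ is $0$. So the $i$-th entry of $\vv_k$ is
$5^{k+1}(b_i' + A) \geqslant u_k$. In both situations
\[
u_k \leqslant \|\vv_k\|
\leqslant 5^{k+1}\bigl(b_1' + b_2' + (k+1)A\bigr) \leqslant Ln.
\]
Thus $t = \|\vv_k\|/(Ln)$ lies in $[0,1]$ and $u_k/n \leqslant Lt$. We have
\[
t(1-t^2)^N \leqslant \frac{t}{(1+t^2)^N} \leqslant \frac{t}{1+Nt^2}
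\leqslant \frac{1}{2\sqrt{N}} = \frac{1}{4L^2}.
\]
Therefore
\[
\varphi_k(o,n) = u_k \cdot \frac{u_k}{n}\,(1-t^2)^N
\leqslant 5^T A \cdot L \cdot \frac{1}{4L^2} = \frac{A}{4T}.
\]
There are at most $T$ such indices, so together they contribute at most $A/4$.
\end{itemize}
Adding the two contributions gives \eqref{goal}.
\end{proof}

\subsection{From Ranks to Polynomials}
\label{subsec:poly}

The ranks are rational functions whose denominators depend only on the mass. As
the mass is preserved, we may multiply them by a power of it. We may also add a
function of the mass, as in Example~\ref{ex:mass}.

\begin{lem}
\label{lem:certificate}
$\RR_M$ has an additive certificate with $[\m{s}](x) = x+1$ and
$[f] = P_f$ for defined symbols $f$. For some $D \geqslant 1$ it satisfies:
\begin{enumerate}
\item[(a)] every $P_f$ has degree at most $D$ and $P_f \succeq n + 2$, where
$n$ is the sum of the seven arguments;
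\item[(b)] $[\ell] - [r] \succeq (z+1)^D$ for the rules $\ell \to r$ of type
\eqref{r7}.
\end{enumerate}
\end{lem}

\begin{proof}
For a defined symbol $f$ let $H_f = L^{2N} n^{2N+1} \rho_f$. Since
\[
L^{2N} n^{2N+1} \varphi_k = u_k^2\,\bigl(L^2n^2 - \|\vv_k\|^2\bigr)^N,
\]
this is a homogeneous polynomial of degree $2N+2$ with integer coefficients.

For a transition $\tau$ with target $q'$, consider
\[
H_{\m{f}_\tau}(0,\vz;\ A,\beta'_\tau;\ z)
- H_{\m{g}_{q'}}(A,\beta'_\tau;\ 0,\vz;\ z).
\]
This is a homogeneous polynomial in $A$, $z$, and the variables of
$\beta'_\tau$, and here $n$ is the sum of these variables. The linear parts of
the two ranks differ by $A$, and every $u_k$ is a multiple of $A$. So the
polynomial equals $A \cdot G_\tau$ for a homogeneous polynomial $G_\tau$. By
Lemma~\ref{lem:exit},
\[
G_\tau \geqslant \tfrac14 L^{2N} n^{2N+1}
\]
at all non-negative points with $A > 0$, and by continuity also at those with
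$A = 0$. By Theorem~\ref{thm:polya} there is a single exponent $E$ such that
$n^E G_\tau \succeq 0$ for all transitions $\tau$.

Let $D = E + 2N + 2$. Let $\Lambda$ be the largest absolute value of a
coefficient in any of the polynomials $n^E H_f$, and define
\[
P_f = n + 2 + \Lambda n^D + n^E H_f.
\]
The polynomial $n^E H_f$ is homogeneous of degree $D$, and every monomial of
degree $D$ occurs in $n^D$ with coefficient at least $1$. Hence
$\Lambda n^D + n^E H_f \succeq 0$. So $P_f$ has natural coefficients and (a)
holds, which gives condition~1 of Definition~\ref{def:add}.

Now let $\ell \to r$ be a rule, and let $n$ denote its mass. The summand
$n + 2 + \Lambda n^D$ is the same on both sides, so
\[
[\ell] - [r] = L^{2N} n^{D-1} \cdot (\text{drop of } \ell \to r).
\]
By Lemma~\ref{lem:shape}, $n$ is absolutely positive. For all rules other than
\eqref{r5}, the drop is an absolutely positive polynomial by
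Lemma~\ref{lem:easy}, and hence so is $[\ell] - [r]$. For \eqref{r7} we obtain
$L^{2N}\gamma(z+1)^D$, which proves (b). For \eqref{r5}, the polynomial
$[\ell] - [r]$ results from $A \cdot n^E G_\tau$ by substituting $a'+1$ for
$A$. So it has no negative coefficient. Its constant term is the value of
$G_\tau$ at $A = 1$ with all other variables $0$, which is positive. This
proves condition~2.
\end{proof}

\begin{rem}
\label{rem:shift}
Some authors interpret terms in $\{\mu,\mu+1,\dots\}$ for some
$\mu \geqslant 1$. The certificate adapts to this convention. Put $[0] = \mu$,
keep $[\m{s}]$, and let
\[
[f](x_1,\dots,x_7) = P_f(x_1-\mu,\dots,x_7-\mu)
+ \Lambda'(1 + x_1 + \dots + x_7)^D.
\]
For large $\Lambda'$, every monomial of degree at most $D$ has a positive
coefficient. The second summand cancels in each rule. So the difference of the
two sides at $x_j = \mu + y_j$ equals the old difference at $y_j$.
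\end{rem}

\subsection{Undecidability of Termination Criteria}

\begin{thm}
\label{thm:main}
Let $\mathcal{C}$ be a class of TRSs that contains all linear systems in $\ADD$
and no system with a cycle. Then $\mathcal{C}$ is undecidable, even on linear
orthogonal constructor TRSs whose only constructors are $0$ and $\m{s}$. If
$\mathcal{C}$ is recursively enumerable then it is $\Sigma^0_1$-complete.
\end{thm}

\begin{proof}
The TRS $\RR_M$ is computable from $M$ and has the stated form by
Lemma~\ref{lem:shape}. The set $\{ M \mid \RR_M \in \mathcal{C} \}$ contains
every accepting machine by Lemma~\ref{lem:certificate}, and no rejecting
machine by Lemma~\ref{lem:cycle}. Now apply Lemma~\ref{lem:insep}.
\end{proof}

\begin{cor}
\label{cor:methods}
For each of the following kinds of interpretation, it is undecidable whether a
given TRS has one that orients all its rules strictly:
\begin{enumerate}
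\item strictly monotone interpretations over $\N$ by functions from any fixed
class that contains the polynomials with natural coefficients;
\item strictly monotone polynomial tuple interpretations over $\N^d$, for any
fixed $d \geqslant 1$ or for arbitrary $d$, where a strict decrease is strict
in the first component and weak in the others;
\item additive polynomial interpretations over $\N$, $\Qp$, or $\Rp$.
\end{enumerate}
\end{cor}

\begin{proof}
Each of these interpretations implies termination. An additive certificate is
an interpretation of the first and the third kind. It yields one of the second
kind if we apply it to the first components and set the other components to
$0$.
\end{proof}

The first item covers functions built from constants, addition,
multiplication, and exponentiation. By Remark~\ref{rem:shift} it also holds
over $\{\mu,\mu+1,\dots\}$. Thus no algorithm decides whether a TRS decreases
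with respect to some exponential interpretation, as long as polynomials are
admitted as a special case. Problem~28 also asks for implementable methods to
check a given interpretation; our result does not concern that part.

The interpretations of Lemma~\ref{lem:certificate} have very large degrees.
This cannot be avoided.

\begin{cor}
\label{cor:degree}
There is no total computable function $d$ such that every $\RR \in \ADD$ has a
polynomial interpretation over $\Rp$ of degree at most $d(\RR)$.
\end{cor}

\begin{proof}
The existence of such an interpretation of degree at most $d(\RR)$ is expressed
by a first-order sentence about the reals, and it implies termination. It would
thus define a decidable class contradicting Theorem~\ref{thm:main}.
\end{proof}

\section{Bounding Time and Output Size}
\label{sec:resource}

Quasi-interpretations bound the size of results and do not imply termination.
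Theorem~\ref{thm:main} does not apply to them, and indeed the mass is a
quasi-interpretation of every $\RR_M$. We therefore modify the system so that
it always terminates, while each restart doubles an accumulator.

\begin{defi}
The TRS $\SM$ has the constructors $0$, $\m{s}$, and a binary $\m{pair}$. Its
defined symbols are a unary $\m{h}$ and those of $\RR_M$, each with two more
arguments. For every rule $f(\vec{\ell}\,) \to f'(\vec{r}\,)$ of $\RR_M$ it
contains, with fresh variables $y$ and $w$,
\begin{align}
f(y+1,\vec{\ell},w) &\to f'(y,\vec{r},w)
&&\text{if the rule is not of type \eqref{r7},} \tag{$8$}\label{r8} \\
f(y+1,\vec{\ell},w) &\to f'(y,\vec{r},\m{pair}(w,w))
&&\text{if it is of type \eqref{r7}.} \tag{$9$}\label{r9}
\end{align}
It also contains the following rules, where $f$ ranges over the defined symbols
of $\RR_M$:
\begin{align}
f(0,x_1,\dots,x_7,w) &\to \m{h}(w) \tag{$10$}\label{r10} \\
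\m{h}(0) &\to 0 \tag{$11$}\label{r11} \\
\m{h}(\m{pair}(x,y)) &\to \m{pair}(\m{h}(x),\m{h}(y)) \tag{$12$}\label{r12}
\end{align}
\end{defi}

\begin{lem}
\label{lem:lpo}
$\SM$ is an orthogonal constructor TRS and is oriented by a lexicographic path
order.
\end{lem}

\begin{proof}
Orthogonality follows from Lemma~\ref{lem:shape}, since \eqref{r10} clashes
with \eqref{r8} and \eqref{r9} in the first argument. Take the quasi-precedence
in which all $\m{f}_\tau$ and $\m{g}_q$ are equivalent and above $\m{h}$, and
$\m{h}$ is above the constructors. In \eqref{r8} and \eqref{r9} the first
argument decreases, and all arguments on the right are built from constructors
and variables of the left-hand side. Rules \eqref{r10}--\eqref{r12} are
oriented by the precedence and the subterm property.
\end{proof}

\begin{lem}
\label{lem:Sreject}
If $M$ rejects then the runtime complexity and the output size of $\SM$ are
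$2^{\Omega(n)}$.
\end{lem}

\begin{proof}
Let the cycle of Lemma~\ref{lem:cycle} start in $\m{g}_{q_0}(\vec{v}\,)$ and
have length $\lambda$. Define $t_0 = 0$ and $t_{j+1} = \m{pair}(t_j,t_j)$.
Following the cycle $j$ times gives
\[
\m{g}_{q_0}(j\lambda,\vec{v},0) \to^* \m{g}_{q_0}(0,\vec{v},t_j)
\to \m{h}(t_j) \to^* t_j.
\]
The first term is basic and has size $j\lambda + O(1)$. The last part of the
reduction takes $2^{j+1}-1$ steps, and this is also the size of $t_j$.
\end{proof}

\begin{lem}
\label{lem:Saccept}
If $M$ accepts then $\SM \in \ADD$.
\end{lem}

\begin{proof}
Take $P_f$ and $D$ from Lemma~\ref{lem:certificate}. For a rule of $\RR_M$ let
$P_\ell$ and $P_r$ be the interpretations of its two sides, so that
$P_\ell \succeq P_r \succeq 0$.

The two rules \eqref{r7} have the same right-hand side, and its interpretation
$P_r$ is a polynomial in $z$ of degree at most $D$. Let $e \geqslant 1$ be its
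largest coefficient. By part (b) of the lemma,
\[
P_r \preceq e\,(z+1)^D \preceq e\,(P_\ell - P_r).
\]
Hence $P_\ell \succeq (1+1/e)P_r$. Products of polynomials with non-negative
coefficients respect $\succeq$, so for these two rules
\[
P_\ell^{\,e} \succeq (1+1/e)^e P_r^{\,e} \succeq 2P_r^{\,e}.
\]
Now put $[0] = 0$, $[\m{s}](x) = x+1$, $[\m{pair}](x,y) = x+y+2$,
$[\m{h}](x) = 2x+1$, and
\[
[f](y,\vx,w) = y + (w+2)\,P_f(\vx)^e.
\]
Since $P_f^{\,e} \succeq n+2$, condition~1 of Definition~\ref{def:add} holds.
The differences between the two sides of the rules are
\begin{align*}
\eqref{r8}&\colon\ 1 + (w+2)(P_\ell^{\,e} - P_r^{\,e}), &
\eqref{r10}&\colon\ (w+2)P_f^{\,e} - (2w+1) \succeq 3, \\
\eqref{r9}&\colon\ 1 + (w+2)(P_\ell^{\,e} - 2P_r^{\,e}), &
\eqref{r11},\ \eqref{r12}&\colon\ 1.
\end{align*}
All of them are absolutely positive.
\end{proof}

\begin{thm}
\label{thm:resource}
Let $\mathcal{C}$ be a class of TRSs that contains $\ADD$. Suppose that every
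terminating constructor TRS in $\mathcal{C}$ has runtime complexity $2^{o(n)}$
or output size $2^{o(n)}$. Then $\mathcal{C}$ is undecidable, even on
orthogonal constructor TRSs that are oriented by a lexicographic path order. If
$\mathcal{C}$ is recursively enumerable then it is $\Sigma^0_1$-complete.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:lpo}--\ref{lem:Saccept}, Lemma~\ref{lem:insep} applies to
the set $\{ M \mid \SM \in \mathcal{C} \}$.
\end{proof}

We apply this theorem to the synthesis problem. Let $\mathbb{K}$ be $\N$,
$\Qp$, or $\Rp$, and consider an additive assignment of weakly monotone
functions over $\mathbb{K}$. It is a \emph{quasi-interpretation} if each
function is at least as large as each of its arguments and
$[\ell] \geqslant [r]$ holds for all rules and all values of the variables. It
is a \emph{sup-interpretation} if $[t] \geqslant [v]$ whenever a basic term $t$
reduces to a value $v$. Additive certificates are quasi-interpretations, and
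quasi-interpretations are sup-interpretations. A \emph{max-polynomial} is a
function built from variables and constants in $\mathbb{K}$ using $+$,
$\times$, and $\max$.

\begin{cor}
\label{cor:qi}
Let $\mathcal{E}$ be a class of polynomially bounded functions over
$\mathbb{K}$ that contains the polynomials with natural coefficients. It is
undecidable whether an orthogonal constructor TRS has a quasi-interpretation in
$\mathcal{E}$, and likewise for sup-interpretations. This holds even for
systems oriented by a lexicographic path order. For polynomials and for
max-polynomials over $\Rp$, the existence of a quasi-interpretation is
$\Sigma^0_1$-complete.
\end{cor}

\begin{proof}
Every system in $\ADD$ has both kinds of interpretation in $\mathcal{E}$.
Conversely, consider any sup-interpretation in $\mathcal{E}$. Let $\alpha$
bound the constants $\alpha_c$, and let $m$ bound the arities of the
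constructors. For a value $v$ of size $|v|$, the number of its non-constant
symbols is at most $[v]$. Hence
\[
[v] \leqslant \alpha\,|v| \qquad\text{and}\qquad |v| \leqslant 1 + m\,[v].
\]
By the first inequality, $[t]$ is polynomially bounded in the size of a basic
term $t$. By the second, so is the size of every value reachable from $t$. Thus
Theorem~\ref{thm:resource} applies.

Over $\Rp$, we can enumerate all assignments of polynomial or max-polynomial
expressions with unknown constants. For each of them, the existence of
constants that give a quasi-interpretation is a first-order statement about the
reals. So these two problems are recursively enumerable, and hence
$\Sigma^0_1$-complete.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

We have shown that a decidable sound criterion for termination, for polynomial
runtime complexity, or for polynomial output size must fail on some system with
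an additive polynomial interpretation. For every fixed degree, the real numbers
provide a decidable sound criterion that covers all additive certificates of
that degree. No such criterion covers all degrees.

\subsection{Related Work}

The closest results are due to Mitterwallner and Middeldorp~\cite{MM22} and to
Mitterwallner, Middeldorp, and Thiemann~\cite{MMT24}. They reduce Hilbert's
tenth problem to polynomial termination. Their rules force a polynomial
interpretation into a particular shape, so that its coefficients or degrees
encode a solution. When there is no solution, this excludes interpretations of
the kind under consideration, but it need not exclude other termination proofs.
Our negative instances have a cycle and therefore exclude all of them. On the
other hand, the results of~\cite{MMT24} hold for systems with a single rule,
and ours do not. Fuhs~\cite{F26} studies tests that go beyond absolute
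positiveness. Theorem~\ref{thm:main} applies to every sound test of this kind
that accepts the absolutely positive polynomials.

Undecidability was known earlier for simple termination~\cite{MG95}, total
termination~\cite{Z95}, and $\omega$-termination~\cite{G97}. Geser, Middeldorp,
Ohlebusch, and Zantema~\cite{GMOZ02} treat this hierarchy uniformly, also for
single rules, but they do not reach polynomial termination. These reductions
already neutralize monotonicity by balancing an increase in one argument
against a decrease in another. Our preserved mass is a numerical form of that
device.

The synthesis of quasi-interpretations was studied by Amadio~\cite{A03} for
max-plus polynomials and by Bonfante, Marion, and Moyen~\cite{BMM11} for
max-polynomials. P\'echoux's survey~\cite{P13} reports undecidability over $\N$
and $\Qp$, and decision procedures over $\Rp$ based on quantifier elimination.
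Corollary~\ref{cor:qi} shows that such procedures cannot dispense with a bound
on the degree.

Monniaux~\cite{M19,M26} proves that the existence of polyhedral invariants is
undecidable by turning a finite run of a counter machine into a certificate. We
follow the same plan, but an interpretation must also decrease on unreachable
configurations. The functions $B_q$ play the role of barrier
certificates~\cite{PJ04}. Their peaks use the kernel $(1-t^2)^N$ from Landau's
proof of the Weierstrass approximation theorem.

\subsection{Future Work}

\paragraph{Restricted systems.}
The number of rules of $\RR_M$ grows with $M$, and its defined symbols have
seven arguments. We do not know whether Theorem~\ref{thm:main} has an analogue
for polynomially terminating one-rule systems or string rewrite systems. The
usual encodings by a single rule duplicate the configuration, which destroys
the preservation of mass.

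\paragraph{Restricted recursion.}
The system $\SM$ compares arguments lexicographically. Quasi-interpretations
characterize polynomial time when they are combined with a path order that
compares arguments componentwise~\cite{BMM11}. Our construction leaves open
whether synthesis over the reals is undecidable for that smaller class of
programs.

\end{document}
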